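\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\title[Rigidity of Equilibria for Decreasing Kernels]{Rigidity of Equilibria for Decreasing Kernels and an Optimal Flux Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 70F45; Secondary 82B21, 31C20, 39A22}
\keywords{equilibrium configurations, arithmetic progressions, interval decomposition, Liouville theorems, Riesz gases}

\begin{document}

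\begin{abstract}
We show that for every strictly decreasing force law $f:(0,\infty)\to(0,\infty)$, a set of at least two identical repelling particles in equilibrium on the line is an arithmetic progression.
No continuity, convexity or rate of decay is required of $f$, and nothing is assumed about the gaps.
This settles a problem of Georgakopoulos and Kolountzakis, which had been solved for power laws.
The proof writes the forces as sums of signed coefficients indexed by intervals, and it gives a sharp bound for the irregularity of an arbitrary configuration in terms of its net forces.
Further, for $f(r)=r^{-s}$ we prove rigidity for all $s>0$, including the range $s\leq1$ in which the forces on an arithmetic progression converge only conditionally.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An infinite row of equally spaced particles is in equilibrium by symmetry.
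The converse is less clear, because the equation of each particle involves all of the gaps and allows cancellation among them.
In this paper we prove the converse for every repulsive force that strictly decreases with distance.

Let $f:(0,\infty)\to(0,\infty)$.
A set $X\subseteq\bbR$ is \emph{in equilibrium} if, for every $x\in X$,
\[
\sum_{y\in X,\ y<x}f(x-y)=\sum_{y\in X,\ y>x}f(y-x)<\infty.
\]

\begin{theorem}[Rigidity of Equilibria]
\label{thm:rigidity}
Let $f:(0,\infty)\to(0,\infty)$ be strictly decreasing, and let $X\subseteq\bbR$ be a set in equilibrium with at least two points.
Then $X=\alpha\bbZ+\beta$ for some $\alpha>0$ and $\beta\in\bbR$.
Such a set exists if and only if $\int_1^\infty f<\infty$.
\end{theorem}

This follows from an inequality that holds out of equilibrium as well.
A \emph{force law} is a strictly decreasing function $f:(0,\infty)\to(0,\infty)$ that tends to $0$ at infinity.
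A \emph{configuration} is a strictly increasing sequence $x=(x_i)_{i\in\bbZ}$ that is unbounded in both directions.
Its $g$th \emph{gap} is $[x_g,x_{g+1}]$, which has length $d_g=x_{g+1}-x_g$, and $r_{ij}$ denotes the distance between gaps $i$ and $j$.
Let $A$ be the infinite skew-symmetric matrix with
\[
A_{i,j}=f(x_j-x_i)\qquad(i<j).
\]
We say that $x$ has \emph{finite forces} if $\sum_j|A_{j,m}|<\infty$ for every $m$.
In that case the net force on particle $m$ is $E_m=\sum_jA_{j,m}$.

The difference of the forces on two neighbors makes sense without any convergence assumption.
Writing $\delta_{gj}$ for the distance from $x_j$ to gap $g$, put
\begin{equation}
\label{eq:D}
D_g=\sum_{j\in\bbZ}(A_{j,g+1}-A_{j,g})
=2f(d_g)-\sum_{j\neq g,g+1}\bigl(f(\delta_{gj})-f(\delta_{gj}+d_g)\bigr).
\end{equation}
The last series has positive terms, so $D_g\in[-\infty,\infty)$ is well defined.
When the forces are finite, $D_g=E_{g+1}-E_g$.
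With $t^{\pm}=\max\{\pm t,0\}$, let
\[
V(x)=\sum_{g\in\bbZ}D_g^-\in[0,\infty]
\]
be the total amount by which the net force decreases along the line.

\begin{theorem}[Flux Bound]
\label{thm:flux}
Let $f$ be a force law and $x$ a configuration.
Suppose that $\int_1^\infty f<\infty$, or that $x$ has finite forces.
Then for every $\tau>0$,
\[
\sum_{\substack{i,j\in\bbZ\\ d_i\leq\tau<d_j}}\bigl(f(r_{ij}+d_i)-f(r_{ij}+d_j)\bigr)\leq V(x).
\]
Every term on the left is positive.
In particular, if $V(x)=0$, then $x$ is an arithmetic progression.
\end{theorem}

Equality can occur with both sides positive and finite, so the bound is optimal.

For $f(r)=r^{-s}$ with $s\leq1$, even an arithmetic progression fails to have finite forces.
Call $x$ \emph{balanced} if $D_g=0$ for all $g$.
This holds, for instance, if the net forces vanish as principal values taken along one exhaustion of $\bbZ$ by finite sets, the same for all particles.

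\begin{theorem}[Rigidity for Power Laws]
\label{thm:power}
Let $f(r)=r^{-s}$ with $s>0$.
Then every balanced configuration is an arithmetic progression.
\end{theorem}

Our method resembles the interval decomposition of Johnson \cite{johnson}, who proved that the finite sections of $A$ of even order have positive Pfaffian when $f$ is convex.
He attaches a coefficient to each interval of indices, reads its sign from the shape of $f$, and then argues combinatorially about the gaps that the intervals cut.
Two consecutive rows are distinguished only by the intervals that cut the gap between them.
Our argument has a similar outline, though we do not use his Pfaffian inequalities.
His coefficients are second differences of $A$, whose signs require convexity.
Ours are first differences along the diagonals, whose signs require only monotonicity.
The comparison of consecutive rows then becomes a conservation law, which we restrict to the gaps longer than a given threshold.

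That equal spacing minimizes the energy of a convex repulsive potential is classical \cite{ventevogel}, but this does not classify equilibria of unknown density.
Benjamini asked in 2015 whether every equilibrium of the inverse-square force is an arithmetic progression (see \cite[Section~1]{ferudun}).
Georgakopoulos and Kolountzakis \cite[Problem~1]{gk} posed the question for a general strictly decreasing force.
By comparing the equations of two neighbors, they answered it when some gap has maximal or minimal length.
Ferudun \cite{ferudun} recently answered Benjamini's question, as the case $s=2$ of a theorem on power laws with finite forces.

Theorem~\ref{thm:rigidity} settles the general problem, and Theorem~\ref{thm:power} reaches the power laws for which the forces are not finite.
Besides the comparison of neighbors in \cite{gk}, we borrow two classical ideas.
Bounding a flow by its size across cuts goes back to Nash-Williams \cite{nw}, and the maximization of a ratio of translates in Section~\ref{sec:power} is modeled on the usual proof of the Choquet--Deny theorem \cite{cd}.
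The exponent $s=1$ can also be approached through Stieltjes's differential equation, and we make no claim of novelty for that single case.

\section{Interval Decomposition}
\label{sec:interval}

In this section and the next two, $f$ is a force law and $x$ is a configuration.
We first express the forces through coefficients indexed by intervals, and then record the two properties of these coefficients that come from the monotonicity of $f$.

For an interval of integers $J=[p,q]$ with $p\leq q$, define
\[
b_J=A_{p-1,q}-A_{p,q+1}.
\]
Following \cite{johnson}, we say that $J$ \emph{cuts} gap $g$ if it contains exactly one of $g,g+1$.
Thus $[p,q]$ cuts gaps $p-1$ and $q$, and it is convenient to label it by these gaps.
For $i<j$ we write
\[
b_{ij}=b_{[i+1,j]}=A_{i,j}-A_{i+1,j+1},\qquad b_{ji}=-b_{ij}.
\]
The interval $[i+1,j]$ has $j-i$ elements, and it contains $m$ exactly when $i<m\leq j$.
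For all $i\neq j$,
\begin{equation}
\label{eq:b}
b_{ij}=f(r_{ij}+d_i)-f(r_{ij}+d_j).
\end{equation}

\begin{lemma}[Interval Decomposition]
\label{lem:decomposition}
For $m\in\bbZ$ and $k\geq1$, the net force on particle $m$ from its two $k$th neighbors is
\[
A_{m-k,m}-A_{m,m+k}=\sum_{J\ni m,\ |J|=k}b_J.
\]
\end{lemma}

\begin{proof}
The right side is $\sum_{i=m-k}^{m-1}(A_{i,i+k}-A_{i+1,i+1+k})$, which telescopes.
\end{proof}

\begin{lemma}[Signs and Sizes of Interval Coefficients]
\label{lem:signs}
The coefficient $b_{ij}$ has the same sign as $d_j-d_i$.
Moreover,
\[
\sum_{j\geq n}b_{ij}^+\leq A_{i,n}\quad(i<n),
\qquad
\sum_{i<n}b_{ij}^-\leq A_{n,j+1}\quad(n\leq j).
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:b}.
For $i<j$, the entry $A_{i,j+1}$ is smaller than both $A_{i,j}$ and $A_{i+1,j+1}$.
Hence
\[
b_{ij}^+\leq A_{i,j}-A_{i,j+1},\qquad b_{ij}^-\leq A_{i+1,j+1}-A_{i,j+1}.
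\]
Sum the first inequality over $j\geq n$ and the second over $i<n$.
Both sums telescope.
\end{proof}

An interval containing both $g$ and $g+1$ contributes equally to the forces on these two particles.
Their difference therefore involves only the intervals that cut gap $g$.

\begin{lemma}[Consecutive Rows]
\label{lem:rows}
For every $g$ we have $\sum_{j\neq g}b_{gj}^+\leq2f(d_g)$ and
\[
D_g=\sum_{j\neq g}b_{gj}.
\]
In particular, this series converges absolutely whenever $D_g>-\infty$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:signs} gives $\sum_{j>g}b_{gj}^+\leq A_{g,g+1}$ and $\sum_{j<g}b_{gj}^+=\sum_{j<g}b_{jg}^-\leq A_{g,g+1}$.
For $u\leq g<v$, regrouping a finite sum gives
\[
\sum_{j=u}^{v}(A_{j,g+1}-A_{j,g})
=A_{u,g+1}+A_{g,v}+\sum_{\substack{u\leq j<v\\ j\neq g}}b_{gj}.
\]
Let $u\to-\infty$ and $v\to\infty$.
The terms $A_{u,g+1}$ and $A_{g,v}$ tend to $0$.
\end{proof}

We may think of $b_{ij}$ as a flow from gap $i$ to gap $j$.
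It always runs from the shorter gap to the longer one, and $D_g$ is its divergence at $g$.
In the next section we measure the part of this flow that stays among the long gaps.

\section{Flux Among Long Gaps}
\label{sec:flux}

For $\tau>0$, let
\[
S_\tau=\{g\in\bbZ:d_g>\tau\},
\qquad
\Theta(\tau)=\sum_{j\in S_\tau}\ \sum_{i\notin S_\tau}b_{ij}.
\]
All terms of $\Theta(\tau)$ are positive, and $\Theta(\tau)$ is the left side in Theorem~\ref{thm:flux}.
Define the \emph{flux} at particle $m$ by
\[
\Phi_m(\tau)=\sum_{\substack{i<m\leq j\\ i,j\in S_\tau}}b_{ij}.
\]
This is the sum over the intervals that contain $m$ and cut only long gaps.
Discarding the short gaps is what allows us to avoid any control on the density of $x$ or on the singularity of $f$ at $0$.

\begin{lemma}[Size of the Flux]
\label{lem:size}
The positive terms of $\Phi_m(\tau)$ have sum at most $\sum_{i\in S_\tau,\,i<m}A_{i,m}$.
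Under either hypothesis of Theorem~\ref{thm:flux}, the series $\Phi_m(\tau)$ converges absolutely.
If $\int_1^\infty f<\infty$, then
\[
|\Phi_m(\tau)|\leq\sum_{k\geq1}f(k\tau)<\infty.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:signs} with $n=m$, the positive and negative parts have sums at most
\[
\sum_{i\in S_\tau,\ i<m}A_{i,m}
\qquad\text{and}\qquad
\sum_{j\in S_\tau,\ j\geq m}A_{m,j+1},
\]
respectively.
Both are finite if $x$ has finite forces.
If $i$ is the $k$th element of $S_\tau$ below $m$, then $k$ long gaps lie between $x_i$ and $x_m$, so $A_{i,m}\leq f(k\tau)$.
The same reasoning applies on the right.
Hence each of the two sums is at most $\sum_kf(k\tau)$.
\end{proof}

Flow can enter the set of long gaps from the short ones, but it cannot return.
In a balanced configuration the flux therefore increases from left to right.
The general statement is as follows.

\begin{prop}[Flux Inequality]
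\label{prop:inequality}
Assume the hypotheses of Theorem~\ref{thm:flux}, and let $V(x)<\infty$.
Then for $m<n$,
\[
\sum_{\substack{g\in S_\tau\\ m\leq g<n}}\ \sum_{i\notin S_\tau}b_{ig}
\leq V(x)+\Phi_n(\tau)-\Phi_m(\tau).
\]
\end{prop}

\begin{proof}
Passing from $\Phi_g(\tau)$ to $\Phi_{g+1}(\tau)$ adds the pairs with $i=g$ and removes the pairs with $j=g$.
If $g\notin S_\tau$, nothing changes.
If $g\in S_\tau$, then by Lemma~\ref{lem:rows},
\[
\Phi_{g+1}(\tau)-\Phi_g(\tau)
=\sum_{j\in S_\tau\setminus\{g\}}b_{gj}
=D_g+\sum_{i\notin S_\tau}b_{ig}.
\]
Sum over $m\leq g<n$ and use $-D_g\leq D_g^-$.
\end{proof}

\section{Proof of the Flux Bound}
\label{sec:bound}

It remains to show that no flux escapes to infinity.
We treat the right end of the line and obtain the left end by reflection.
The argument depends on whether $f$ is integrable at infinity.

Suppose first that it is.
Then the flux is bounded, and this prevents the gaps from shrinking abruptly more than finitely often.
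Put
\[
c=\limsup_{g\to+\infty}d_g\in[0,\infty].
\]

\begin{lemma}[Long Runs]
\label{lem:runs}
Suppose that $\int_1^\infty f<\infty$, $V(x)<\infty$ and $0<\tau<c$.
Then for every $L\geq1$ there are arbitrarily large $g$ with $g,g+1,\ldots,g+L\in S_\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:size} and Proposition~\ref{prop:inequality}, $\Theta(\sigma)<\infty$ for every $\sigma>0$.
Let $\sigma<\sigma'$.
If $d_g>\sigma'$ and $d_{g+1}\leq\sigma$, then $\Theta(\sigma)$ contains the term
\[
b_{g+1,g}=f(d_{g+1})-f(d_g)\geq f(\sigma)-f(\sigma')>0.
\]
So there are only finitely many such $g$.

Choose $\tau=\tau_0<\tau_1<\ldots<\tau_L<c$.
For all large $g$ and $1\leq l\leq L$, we have shown that $d_g>\tau_l$ implies $d_{g+1}>\tau_{l-1}$.
There are arbitrarily large $g$ with $d_g>\tau_L$.
For these, $d_{g+l}>\tau_{L-l}\geq\tau$ when $0\leq l\leq L$.
\end{proof}

Inside a long run, every short interval is counted in the flux.
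The interval decomposition then shows that the short intervals cancel on average.

\begin{prop}[Integrable Force Laws]
\label{prop:integrable}
Suppose that $\int_1^\infty f<\infty$ and $V(x)<\infty$.
Then for every $\tau\neq c$,
\[
\liminf_{m\to+\infty}\Phi_m(\tau)\leq0.
\]
\end{prop}

\begin{proof}
If $\tau>c$, then $S_\tau$ is bounded above and $\Phi_m(\tau)=0$ for large $m$.

Let $\tau<c$, and fix integers $K,n\geq1$.
By Lemma~\ref{lem:runs} there are arbitrarily large $a$ such that all the gaps $a-K,\ldots,a+n+K$ belong to $S_\tau$.
Let $a\leq m<a+n$.

Every interval containing $m$ with at most $K$ elements cuts two gaps of this run.
By Lemma~\ref{lem:decomposition}, these intervals contribute
\[
\sum_{k=1}^K(A_{m-k,m}-A_{m,m+k})
\]
to $\Phi_m(\tau)$.

Now consider the intervals with $j-i>K$, and fix $i\in S_\tau$ with $i<m$.
By Lemma~\ref{lem:signs}, their contribution is at most $A_{i,\max\{m,\,i+K+1\}}$.
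For the $K$ indices $i\geq m-K$, this is $A_{i,i+K+1}\leq f((K+1)\tau)$.
Any other $i$ is the $k$th element of $S_\tau$ below $m$ for some $k>K$, and then the bound is $A_{i,m}\leq f(k\tau)$.
So the long intervals contribute at most
\[
\varepsilon_K=Kf((K+1)\tau)+\sum_{k>K}f(k\tau).
\]
Since $f(k\tau)$ is decreasing and summable in $k$, we have $\varepsilon_K\to0$ as $K\to\infty$.

Finally, for $k\leq K$,
\[
\sum_{m=a}^{a+n-1}(A_{m-k,m}-A_{m,m+k})
\leq\sum_{i=a-k}^{a-1}A_{i,i+k}\leq kf(k\tau),
\]
because every term $A_{i,i+k}$ with $i\geq a$ that occurs with a plus sign also occurs with a minus sign.
Averaging over $m$, we find some $m\geq a$ with
\[
\Phi_m(\tau)\leq\varepsilon_K+\frac1n\sum_{k=1}^Kkf(k\tau).
\]
As $a$ is arbitrarily large, the right side bounds the lower limit.
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

When $f$ is not integrable, a configuration with finite forces must be sparse.
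The next lemma provides scales at which it is sparse enough for the flux to be small.

\begin{lemma}[Sparse Scales]
\label{lem:sparse}
Let $w:[0,\infty)\to(0,\infty)$ be nonincreasing and tend to $0$, and suppose that $W(T)=\int_0^Tw$ is unbounded.
Let $N(T)=\#\{i:|x_i|\leq T\}$.
If $\sum_iw(|x_i|)<\infty$, then
\[
\liminf_{T\to\infty}\frac{N(T)W(T)}{T}=0.
\]
\end{lemma}

\begin{proof}
Suppose instead that $N(T)W(T)/T\geq\kappa>0$ for all large $T$.
The function $W(T)/T$ is positive, continuous and nonincreasing, and it tends to $0$.
So for large $n$ we can choose $T_n$ with $W(T_n)/T_n=\kappa/n$, and $T_n$ increases to infinity.

For large $n$ we have $N(T_n)\geq n$, so the $n$th smallest of the numbers $|x_i|$ is at most $T_n$.
Hence $\gamma_n=w(T_n)/\kappa$ is summable.
It is also nonincreasing, so $n\gamma_n\to0$.

Write $W_n=W(T_n)$, so that $\kappa T_n=nW_n$.
Then
\[
W_{n+1}-W_n\leq w(T_n)(T_{n+1}-T_n)
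=n\gamma_n(W_{n+1}-W_n)+\gamma_nW_{n+1}.
\]
For large $n$ this gives $W_{n+1}-W_n\leq2\gamma_nW_{n+1}$, and so $W_{n+1}\leq W_n/(1-2\gamma_n)$.
Since $\sum\gamma_n<\infty$, the sequence $W_n$ is bounded, a contradiction.
\end{proof}

\begin{prop}[Nonintegrable Force Laws]
\label{prop:nonintegrable}
Suppose that $\int_1^\infty f=\infty$ and that $x$ has finite forces.
Then for every $\tau>0$,
\[
\liminf_{m\to+\infty}\Phi_m(\tau)\leq0.
\]
\end{prop}

\begin{proof}
Translate so that $x_0=0$, and let $w(r)=f(\max\{r,\tau\})$.
The force on particle $0$ is finite, so Lemma~\ref{lem:sparse} applies.

For $z\in\bbR$, let $m(z)$ be the least index with $x_{m(z)}\geq z$.
If $i\in S_\tau$ and $i<m(z)$, then $x_i<z$ and $x_{m(z)}-x_i\geq\max\{z-x_i,\tau\}$.
By Lemma~\ref{lem:size},
\[
\Phi_{m(z)}(\tau)\leq\sum_{x_i<z}w(z-x_i).
\]
Average the right side over $z\in[T/2,T]$.
A particle with $|x_i|\leq T$ contributes at most $2W(2T)/T\leq4W(T)/T$.
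A particle with $x_i<-T$ contributes at most $w(|x_i|)$.
So for some $z\in[T/2,T]$,
\[
\Phi_{m(z)}(\tau)\leq\frac{4N(T)W(T)}{T}+\sum_{x_i<-T}w(|x_i|).
\]
The right side tends to $0$ along a sequence $T\to\infty$, and $m(z)\to+\infty$ along this sequence.
\end{proof}

We now combine the two ends of the line.

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
We may assume that $V(x)<\infty$.
Consider the reflected configuration $x'_i=-x_{-i}$.
It satisfies the same hypotheses, and
\[
d'_g=d_{-g-1},\qquad D'_g=D_{-g-1},\qquad \Phi'_m(\tau)=-\Phi_{-m}(\tau).
\]
Apply Proposition~\ref{prop:integrable} or Proposition~\ref{prop:nonintegrable} to both $x$ and $x'$.
For all but at most two values of $\tau$, we obtain
\[
\liminf_{n\to+\infty}\Phi_n(\tau)\leq0\leq\limsup_{m\to-\infty}\Phi_m(\tau).
\]
Letting $n\to+\infty$ and $m\to-\infty$ along suitable subsequences in Proposition~\ref{prop:inequality} gives $\Theta(\tau)\leq V(x)$.

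For an exceptional $\tau$, note that a pair with $d_i\leq\tau<d_j$ is also counted in $\Theta(\tau')$ for all $\tau'>\tau$ close enough to $\tau$.
Hence $\Theta(\tau)\leq\liminf_{\tau'\downarrow\tau}\Theta(\tau')\leq V(x)$.

If $d_i<d_j$ for some $i$ and $j$, then $\Theta(d_i)\geq b_{ij}>0$.
So $V(x)=0$ forces all gaps to be equal.
\end{proof}

\section{Equilibria and Georgakopoulos--Kolountzakis}
\label{sec:gk}

The Flux Bound needs only a one-sided condition on the forces.
Thus a constant external field, or any convex external potential, cannot hold an unevenly spaced configuration at rest.

\begin{cor}[Nondecreasing Forces]
\label{cor:nondecreasing}
Let $f$ be a force law, and let $x$ be a configuration with finite forces such that $E_m\leq E_{m+1}$ for all $m$.
Then $x$ is an arithmetic progression, and $E_m=0$ for all $m$.
\end{cor}

\begin{proof}
We have $D_g=E_{g+1}-E_g\geq0$, so $V(x)=0$ and Theorem~\ref{thm:flux} applies.
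The net forces on an arithmetic progression vanish by symmetry.
\end{proof}

The problem of \cite{gk} is the case in which every net force is zero.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Fix $x\in X$.
Each other point of $X$ within distance $R$ of $x$ exerts a force of size at least $f(R)>0$, so there are finitely many of them.
Hence $X$ is locally finite.
It has no largest or smallest point, since such a point would be pushed from one side only.
So $X$ can be enumerated as a configuration.
It has finite forces, which implies that $f$ tends to $0$ at infinity.
By Corollary~\ref{cor:nondecreasing}, $X=\alpha\bbZ+\beta$.

The set $\alpha\bbZ+\beta$ is in equilibrium exactly when $\sum_{k\geq1}f(k\alpha)<\infty$, which is equivalent to $\int_1^\infty f<\infty$.
\end{proof}

\section{Long-Range Power Laws}
\label{sec:power}

For $f(r)=r^{-s}$ with $s\leq1$, the series defining the flux need not converge.
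Here we use convexity and scale invariance instead.
The argument works for all $s>0$.

Put
\[
h(t)=t^{-s}-(t+1)^{-s}=s\int_0^1(t+u)^{-1-s}\,du\qquad(t>0).
\]
This function is positive, continuous and strictly decreasing, and it tends to $\infty$ as $t\to0$.
Its decrease is the positivity of Johnson's interval coefficients for this kernel, since $h(t)-h(t')$ is a mixed second difference of $f$.
The integral also shows that
\begin{equation}
\label{eq:scaling}
h(\mu t)\geq\mu^{-1-s}h(t)\qquad(\mu\geq1).
\end{equation}

Let $x$ be balanced.
For $k\geq1$, put
\[
p_{i,k}=\frac{d_{i+1}+\ldots+d_{i+k}}{d_i},
\qquad
q_{i,k}=\frac{d_{i-1}+\ldots+d_{i-k}}{d_i}.
\]
Dividing the equation $D_i=0$ by $f(d_i)$ and using \eqref{eq:D}, we get
\begin{equation}
\label{eq:balanced}
\sum_{k\geq1}\bigl(h(p_{i,k})+h(q_{i,k})\bigr)=2\qquad(i\in\bbZ).
\end{equation}
Let $\lambda_i=d_{i+1}/d_i$.
Since $p_{i,1}=\lambda_i$ and $q_{i+1,1}=1/\lambda_i$, both $h(\lambda_i)$ and $h(1/\lambda_i)$ are at most $2$.
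So the ratios $\lambda_i$ lie in a compact subset of $(0,\infty)$.
Let $\lambda=\sup_i\lambda_i$.

\begin{lemma}[Propagation of Extremal Ratios]
\label{lem:propagation}
If $\lambda_{i_n}\to\lambda$ along a sequence of indices $i_n$, then $\lambda_{i_n-1}\to\lambda$.
\end{lemma}

\begin{proof}
Put $\mu_i=\lambda/\lambda_i\geq1$.
Since $d_{j+1}\leq\lambda d_j$ for all $j$, and $d_{i+1}=\lambda_id_i$, we have
\[
p_{i+1,k}\leq\mu_ip_{i,k},\qquad q_{i+1,k}\leq\mu_iq_{i,k}.
\]
Hence all of the differences
\[
h(p_{i+1,k})-h(\mu_ip_{i,k}),\qquad h(q_{i+1,k})-h(\mu_iq_{i,k})
\]
are nonnegative.
By \eqref{eq:scaling} and by \eqref{eq:balanced} at $i$ and $i+1$, their total is at most $2-2\mu_i^{-1-s}$.
Keep only the second difference with $k=1$.
Since $q_{i+1,1}=1/\lambda_i$ and $\mu_iq_{i,1}=\mu_{i-1}/\lambda_i$, this gives
\[
h(1/\lambda_i)-h(\mu_{i-1}/\lambda_i)\leq2-2\mu_i^{-1-s}.
\]
Now take $i=i_n$, so that $\mu_{i_n}\to1$.
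Any limit point $\mu\geq1$ of the bounded sequence $\mu_{i_n-1}$ satisfies $h(1/\lambda)\leq h(\mu/\lambda)$.
As $h$ is strictly decreasing, $\mu=1$.
\end{proof}

A ratio $\lambda>1$ would thus produce long, nearly geometric runs of gaps.
These place too many particles close to a single gap.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Suppose that $\lambda>1$, and choose $i_n$ with $\lambda_{i_n}\to\lambda$.
By Lemma~\ref{lem:propagation} and induction, $\lambda_{i_n-l}\to\lambda$ for each fixed $l\geq0$.
Therefore, for each fixed $k$,
\[
q_{i_n,k}\longrightarrow\lambda^{-1}+\ldots+\lambda^{-k}<\frac1{\lambda-1}.
\]
Keeping the terms $h(q_{i_n,k})$ with $k\leq K$ in \eqref{eq:balanced} and passing to the limit, we obtain
\[
K\,h\Bigl(\frac1{\lambda-1}\Bigr)\leq2
\]
for every $K$, which is impossible.
So $d_{i+1}\leq d_i$ for all $i$.
The reflected configuration is also balanced, which gives $d_{i+1}\geq d_i$.
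\end{proof}

\section{Optimality and Examples}
\label{sec:examples}

We first show that the Flux Bound cannot be improved by any constant factor, for any integrable force law.

\begin{example}[Equality in the Flux Bound]
Suppose that $\int_1^\infty f<\infty$.
Let $x_i=i$ for $i\leq0$ and $x_i=2i$ for $i\geq0$, and take $\tau=1$.
Then $b_{ij}=0$ unless exactly one of $i,j$ is negative.
By Lemma~\ref{lem:rows}, $D_g>0$ for $g<0$, and $D_g=-\sum_{i<0}b_{ig}$ for $g\geq0$.
Hence
\[
V(x)=\sum_{i<0\leq j}b_{ij}=\Theta(1).
\]
This number is positive, and by Lemma~\ref{lem:signs} it is at most $\sum_{k\geq1}f(k)<\infty$.
\end{example}

The next two examples concern the hypotheses of the rigidity theorems.

\begin{example}[Strict Monotonicity]
Let $f$ be positive, nonincreasing and integrable at infinity, and suppose that it is constant on $[3n+1,3n+2]$ for each integer $n\geq0$.
Such a function can be chosen smooth and rapidly decaying.
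Let the gaps alternate between $1$ and $2$.
For even $k$, the two $k$th neighbors of a particle are equally far from it.
For $k=2n+1$, they are at distances $3n+1$ and $3n+2$.
Their forces cancel in both cases, so the configuration is in equilibrium.
Thus Theorem~\ref{thm:rigidity} fails for nonincreasing $f$.
\end{example}

\begin{example}[Zeros of the Airy Function]
Let $0>a_1>a_2>\ldots$ be the zeros of $\mathrm{Ai}$, and write its Hadamard product as
\[
\mathrm{Ai}(z)=\mathrm{Ai}(0)\,e^{\gamma z}\prod_{j\geq1}(1-z/a_j)e^{z/a_j}.
\]
The equation $\mathrm{Ai}''(z)=z\,\mathrm{Ai}(z)$ gives $\mathrm{Ai}''(a_i)=0$, which yields the classical relation
\[
\lim_{n\to\infty}\Biggl(\sum_{\substack{j\leq n\\ j\neq i}}\frac1{a_i-a_j}+\sum_{j\leq n}\frac1{a_j}\Biggr)=-\gamma
\]
for every $i$.
Subtracting consecutive relations shows that every gap is balanced for $f(r)=1/r$, although the gaps tend to $0$.
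So Theorem~\ref{thm:power} requires the configuration to be infinite in both directions.
\end{example}

\section{Further Directions}

Theorems~\ref{thm:flux} and~\ref{thm:power} show that balanced configurations are arithmetic progressions for every integrable force law and for every power law.
They do not cover a general nonintegrable force law when the forces are infinite.
For convex $f$, the nonnegativity of Johnson's interval coefficients shows that $D_g$ is nondecreasing in each $d_j$ with $j\neq g$.
This is the comparison principle behind Lemma~\ref{lem:propagation}, and what is missing in general is a substitute for scale invariance.
We expect the conclusion to survive without it.

\begin{conj}
For every convex force law, every balanced configuration is an arithmetic progression.
\end{conj}

\end{document}
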